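\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\renewcommand{\phi}{\varphi}
\renewcommand{\iff}{\leftrightarrow}
\newcommand{\nrhd}{\mathrel{\not\!\rhd}}
\newcommand{\mutint}{\bowtie}
\newcommand{\intp}[1]{\langle #1\rangle}
\newcommand{\bdia}{\blacklozenge}
\newcommand{\bbox}{\blacksquare}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\RF}{{\sf RF}}
\newcommand{\GL}{{\sf GL}}

\title[The Second Incompleteness Theorem from the First]{The Second Incompleteness Theorem\\ from the First\\
{\footnotesize Interpreters beyond Sequentiality}}
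\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An interpreter of a finitely axiomatised theory $A$ over a base theory $U$ is a weakest sentence $C$
such that $U+C$ interprets $A$. Interpreters are the coordinate-free consistency statements of Friedman
and Visser. Visser proved the Second Incompleteness Theorem and L\"ob's Principle for them in case
$A$ or $U$ is sequential.

We prove both results assuming only that $A$ or $U$ is effectively inseparable, that is, obeys the effective
First Incompleteness Theorem. In particular, they hold over every base whose interpreters can be computed.
It follows that no consistent finitely axiomatised theory is such a base, which answers a question of Visser.
Essential undecidability does not suffice.

We also give a single base, interpretable in the theory {\sf R}, over which interpretability between arbitrary
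finitely axiomatised theories is provable implication between their interpreters.
Finally, we show that Solovay's Theorem does not share the generality of L\"ob's:
the logic of finite strict linear orderings is an interpreter logic over an effective base.
\end{abstract}

\maketitle

\section{Introduction}
The Second Incompleteness Theorem, G2, is normally proved for theories that code their own syntax, and the
consistency statement it speaks about is built from that coding. Harvey Friedman found a description of consistency
statements that mentions no coding, and Albert Visser developed it into a general theory in \cite{V}.
An \emph{interpreter} of a finitely axiomatised theory $A$ over a theory $U$ is a sentence $\intp A$ such that,
for all $U$-sentences $C$,
\[ (U+C)\rhd A \quad\text{iff}\quad U+C\vdash \intp A .\]
Here $\rhd$ stands for `interprets'. The base $U$ is \emph{Friedman-reflexive} if every finitely axiomatised theory has an interpreter over it,
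and \emph{effectively} so if interpreters can be computed. Over {\sf PA}, the interpreter of $A$ is the usual
${\sf Con}(A)$.

In this setting G2 is the statement $A\nrhd (U+\intp A)$, for consistent $A$. It makes sense for all theories, but it does not hold
for all of them: it fails when $A$ and $U$ are both the theory of dense linear orderings without end-points. Visser
proved it when $A$ or $U$ is sequential. Sequential theories are those with good coding, so the coding that
was removed from the statement came back as a hypothesis. We show that it can be removed from the hypothesis too.

\begin{maintheorem}
Let $A$ be finitely axiomatised and let $U$ be Friedman-reflexive. Suppose one of them is effectively inseparable.
Then no consistent finite extension of $A$ is mutually interpretable with a finite extension of $U$.
Hence, $A\nrhd (U+\intp A)$ if $A$ is consistent, and every interpreter logic of $A$ over $U$ extends L\"ob's Logic $\GL$.
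\end{maintheorem}

By a theorem of Pour-El \cite{PE}, a consistent RE theory is effectively inseparable iff one can compute an independent
sentence for each of its consistent RE extensions. So the hypothesis is the First Incompleteness Theorem in effective form.
It is a property of the numbered Lindenbaum algebra and asks for no numbers, sequences or pairs in the theory.
It holds for every theory that interprets the Tarski--Mostowski--Robinson theory {\sf R}, and for every effectively Friedman-reflexive theory.
Thus G2 holds over \emph{all} effective bases, and \emph{no consistent finitely axiomatised theory is effectively Friedman-reflexive}.
This answers Question Q5 of \cite{V}.

Three further theorems determine the reach of the result.
\begin{itemize}
\item
Effective inseparability cannot be weakened to essential undecidability (Theorem~\ref{thin}).
\item
The result has content for every finitely axiomatised theory. There is one effective base $\RF$, interpretable in {\sf R},
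such that $A$ always locally interprets $\RF+\intp A$, and such that $A\rhd B$ iff $\RF\vdash\intp A\to\intp B$
(Theorem~\ref{universal}).
\item
Solovay's Theorem can fail over effective bases. There is an interpreter logic over an RE extension of $\RF$
that is exactly ${\sf GL.3}$ (Theorem~\ref{linear}).
\end{itemize}

\subsection{Earlier Work}
The closest result is the sequential case of the Main Theorem, in \cite[Section~10]{V}. Its proof rests on
the existence of $\Sigma^0_1$-sound cuts, for which there is no substitute in our setting. The same section proves Solovay's Theorem for
sequential effective bases. The equivalence of $A\rhd B$ with an implication between consistency statements is Friedman's
characterisation. In \cite[Section~9]{V} it is obtained for sequential $A$, over the base Peano Corto.
Visser names pair theories as the next case to be studied, and he reports a suggestion of Fedor Pakhomov for an effectively
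Friedman-reflexive pair theory that is interpretable in ${\sf S}^1_2$. I have not seen that construction.
A different arithmetic-free analogue of G2, concerning predicative comprehension, is due to Pakhomov and Visser \cite{PV22}.

Our tools have a history as well. Section~\ref{schedules} combines the satisfaction predicates of Kleene \cite{Kl} and
Craig and Vaught \cite{CV} with theories of a finite computation, which go back to Trakhtenbrot \cite{Tr}; see also \cite{VQ}.
A sentence saying that all axioms below the end of a computation are true is used, in a diagonal argument against interpretability,
by Pakhomov and Visser \cite{PV19}. The descent in the proof of Theorem~\ref{core} is modelled on Feferman's interpretation of
inconsistency \cite{Fe} and on its iteration by Kraj\'{\i}\v{c}ek \cite{Kr}; see also \cite[Section~3]{V26}.

\subsection{On Reading this Paper}
The Main Theorem needs only Sections~\ref{basics} and \ref{schedules} and Subsections~\ref{rossersec}--\ref{conseq}. No familiarity with
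sequential theories is assumed. References to \cite{V} follow the numbering of its arXiv version.

\section{The Main Ideas of the Paper}
The usual route to G2 is to construct a self-referential \emph{sentence} of the given theory. We construct a
self-referential \emph{theory} instead. Interpreters exist for all finitely axiomatised theories, in all signatures, so this theory may contain
as much syntax as we like. Only its degree of interpretability matters.

We therefore need a way to add syntax without adding interpretation power. In a structure $\M$ we can interpret any finite computation, and
also the satisfaction relation of $\M$ for any finite set of formulas, provided that we use enough dimensions.
A single sentence can describe all of these expansions together. This lets us turn an infinite
computable process into one finitely axiomatised theory $B$. The process makes \emph{offers}, each of which is a sufficient condition for interpreting $B$.
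It also makes \emph{commitments}, which bind all later offers.

Now suppose $A$ and $U$ are mutually interpretable. The $n$-th commitment of our process says that the $n$-th translation
does not define a model of $B$ in the base. The $n$-th offer is a Rosser sentence, which is consistent but which we are not forced to interpret.
A descent through interpreted models shows that the commitments are consistent. On the other hand, an interpreter of $B$
would be given by one translation. Once we are committed to the failure of that translation, the next offer
yields a model that both does and does not interpret $B$.

\section{Basics}\label{basics}

\subsection{Interpretations}
Theories have finite relational signatures. They need not be RE. Extensions are always in the same language.
We identify a finitely axiomatised theory with a sentence together with its signature.
As in \cite{V}, translations are parameter-free, may be multi-dimensional and piecewise, and may translate identity to a congruence.
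See \cite{VQ} for the details.

We write $B^\sigma$ for the $\sigma$-translation of the conjunction of $B$ with the identity axioms and $\exists x\,x=x$.
So $\M\models B^\sigma$ iff $\sigma$ defines in $\M$ a structure $\sigma(\M)$ that satisfies $B$. We say that
$\M$ \emph{interprets} $B$ if this holds for some $\sigma$. We write $K:U\rhd V$ if $K$ is an interpretation of $V$ in $U$, and
$\mutint$ for mutual interpretability. We write $U\rhd_{\sf loc}V$ if $U$ interprets each finite sub-theory of $V$.
We use four standard facts.
\begin{enumerate}[{\sf I}1.]
\item
Interpretability between structures is transitive.
\item
Every finite structure is interpretable in every structure. A finite disjoint union of structures interpretable in $\M$ is interpretable in $\M$.
\item
For finitely axiomatised $B$, we have $U\rhd B$ iff every model of $U$ interprets $B$.
(By compactness, finitely many translations suffice. We combine them by cases.)
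\item
A \emph{graph} is a structure with one binary relation. For each signature $\Sigma$ we can effectively find translations $\gamma$ and $\iota$
such that, for each $\Sigma$-structure $\M$, the structure $\gamma(\M)$ is a graph and $\iota(\gamma(\M))\cong\M$.
Here $\iota$ is one-dimensional, has one piece, and preserves identity. Hence $B\mutint B^\iota$.
\end{enumerate}
For {\sf I}4, put a loop on each element of $\M$. For each true atomic fact $R(a_1,\dots,a_n)$, add a directed path of new vertices whose length
identifies $R$, and join its $k$-th vertex to $a_k$, for $k\leq n$.

\subsection{Interpreters}
The following restates observations of \cite[Sections 3 and 5]{V} in terms of models.

\begin{lemma}\label{semantic}
A sentence $C$ is an interpreter of $B$ over $U$ iff, for all models $\M$ of $U$, we have: $\M\models C$ iff $\M$ interprets $B$.
In that case $U\vdash C\iff B^\sigma$, for some $\sigma$.
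\end{lemma}

\begin{proof}
Let $C$ be an interpreter. Then $(U+C)\rhd B$, so $U\vdash C\to B^\sigma$, for some $\sigma$. For each $\tau$ we have
$(U+B^\tau)\rhd B$, so $U\vdash B^\tau\to C$. This gives the condition on models and the last claim. The converse follows from {\sf I}3.
\end{proof}

Hence an extension of a Friedman-reflexive theory is Friedman-reflexive, with the same interpreters.
Two theories are \emph{irreconcilable} if they have no consistent finite extensions that are mutually interpretable.

An \emph{FM-interpretation} is an interpretation $K:A\rhd U$, where $A$ is finitely axiomatised and $U$ is Friedman-reflexive.
For $A$-sentences $\chi$ we put
\[\bdia\chi:=\intp{A\wedge\chi}^K \quad\text{and}\quad \bbox\chi:=\neg\bdia\neg\chi.\]
The \emph{interpreter logic} $\Lambda_K$ consists of the modal formulas that become theorems of $A$ whenever we replace the atoms by $A$-sentences and
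read $\Diamond$ as $\bdia$. It is a normal modal logic extending {\sf K4} \cite[Section~6]{V}.

\subsection{Effective Inseparability}
We call a theory $U$ \emph{effectively inseparable} if there is a computable sequence of sentences $\theta_c$ such that:
\begin{itemize}
\item
if the program $c$ halts with output $1$, then $U\vdash\theta_c$;
\item
if the program $c$ halts with output $0$, then $U\vdash\neg\theta_c$.
\end{itemize}
For consistent RE theories this is equivalent to the usual definition, since effectively inseparable pairs are complete among
disjoint pairs of RE sets \cite{Sm}. See \cite{KV} for Pour-El's Theorem and other equivalents.
If $V\rhd U$ and $U$ is effectively inseparable, then so is $V$.
The theory {\sf R} is effectively inseparable, and therefore so are all sequential theories.

\section{Schedules}\label{schedules}
In this section we turn a computable process into a single sentence.

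\subsection{Clocks}

\begin{lemma}\label{clock}
From programs for the characteristic functions of relations $P_1,\dots,P_k$ on $\omega$ we can compute, without running the programs, a sentence $W$
in the signature $<,{\sf Add},{\sf Mul},D,P_1,\dots,P_k$, with $D$ unary, such that the following hold if the programs are total.
\begin{enumerate}[a.]
\item
In each model of $W$, the set $D$ is linearly ordered by $<$ and has a greatest element.
\item
For each $b\in\omega$ there is, up to isomorphism, exactly one model $\mathcal W_b$ of $W$ in which $D$ has $b+1$ elements.
It is finite, and its part $(D,<,\vec P)$ is the restriction of $(\omega,<,\vec P)$ to $[0,b]$.
\item
If $D$ is infinite, then $(D,<,\vec P)$ is an end-extension of $(\omega,<,\vec P)$.
\end{enumerate}
To compute $\mathcal W_b$, we only need that the programs halt on arguments $\leq b$.
\end{lemma}

\begin{proof}
Let {\sf TN} say that $<$ is a linear ordering with a least element $0$, that each non-maximal element has an immediate successor, and that,
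whenever $y'$ is the successor of $y$,
\begin{align*}
{\sf Add}(x,0,z)&\iff z=x, & {\sf Add}(x,y',z)&\iff\exists w\,({\sf Add}(x,y,w)\wedge z\text{ succeeds }w),\\
{\sf Mul}(x,0,z)&\iff z=0, & {\sf Mul}(x,y',z)&\iff\exists w\,({\sf Mul}(x,y,w)\wedge{\sf Add}(w,x,z)).
\end{align*}
The finite models of {\sf TN} are the intervals $[0,t]$ with the restricted graphs of addition and multiplication. Every other model
is an end-extension of $\omega$ with these graphs. Call a formula \emph{bounded} if all its quantifiers are bounded by variables.
Bounded formulas with standard arguments have their true value in any model of {\sf TN} that contains the arguments.

We can compute bounded formulas $\delta^v_j(\vec x,y)$, for $v=0,1$, such that $\exists y\,\delta_j^v(\vec x,y)$ is true iff the $j$-th program gives output $v$
on $\vec x$. Let ${\sf Done}(b,u)$ be the bounded formula
\[ b\leq u\wedge\bigwedge_j\forall\vec x\leq b\;\exists y\leq u\;(\delta_j^0(\vec x,y)\vee\delta_j^1(\vec x,y)).\]
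The sentence $W$ says that {\sf TN} holds, that there is a greatest element $t$, that $D=[0,b]$ for some $b$, that $t$ is the least $u$ with
${\sf Done}(b,u)$, and that
\[ P_j(\vec x)\iff \vec x\leq b\wedge\exists y\,(\delta_j^1(\vec x,y)\wedge\forall z<y\;\neg\delta_j^0(\vec x,z)).\]

If $b$ is standard, then $t$ must be the true least $u$ with ${\sf Done}(b,u)$. This determines the model and lets us compute it.
If $b$ is non-standard, then $D$ contains $\omega$.
In both cases, for each $j$ and each standard $\vec x\leq b$, the model contains a standard witness for the true output and no standard witness for the other one.
So $P_j(\vec x)$ gets its true value.
\end{proof}

\subsection{The Theory of a Schedule}
A \emph{schedule} in a signature $\Sigma$ is a computable sequence $(\phi_s,\psi_s)_{s\in\omega}$ of pairs of $\Sigma$-sentences.
The $\phi_s$ are its \emph{offers} and the $\psi_s$ are its \emph{commitments}. We put
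\[\Phi_s:=\phi_s\wedge\bigwedge_{i<s}\psi_i .\]
Below, $\Sigma^+$ is a finite signature that depends only on $\Sigma$ and contains $\Sigma$ and a unary predicate $O$.
The \emph{kernel} of a $\Sigma^+$-structure is the $\Sigma$-structure induced on $O$.

\begin{theorem}\label{compress}
There is a computable map from indices $e$ to $\Sigma^+$-sentences $B_e$ with the following property. If $e$ is an index of a schedule, then there are
translations $\varepsilon_s$ such that:
\begin{enumerate}[a.]
\item
For each $\Sigma$-structure $\M$, the structure $\varepsilon_s(\M)$ has kernel $\M$ and has more than $s$ elements. It is finite if $\M$ is finite.
It satisfies $B_e$ if $\M\models\Phi_s$.
\item
Let $\N\models B_e$. Then $\N$ has a non-empty kernel $\M$. Either, for some $s$, we have $\M\models\Phi_s$ and $\N\cong\varepsilon_s(\M)$, or
$\N$ is infinite and $\M$ satisfies all the $\psi_i$.
\end{enumerate}
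Moreover, $\varepsilon_s$ can be computed from $e$ and $s$ as soon as $e$ converges on $0,\dots,s$.
\end{theorem}

\begin{proof}
We take $\neg,\wedge,\exists$ as primitive. We fix a G\"odel numbering $\#$ in which a formula has a larger number than its proper subformulas
and than the indices of its variables. By prefixing double negations, we arrange that
\[\#\phi_0<\#\psi_0<\#\phi_1<\#\psi_1<\cdots.\]
Then the sets ${\sf Off}:=\{\#\phi_s\mid s\in\omega\}$ and ${\sf Com}:=\{\#\psi_s\mid s\in\omega\}$ are decided by programs computed from $e$.
On arguments $\leq\#\phi_s$, these programs consult only the first $s+1$ terms of the schedule.
We apply Lemma~\ref{clock} to {\sf Off}, {\sf Com} and the following relations: `$p$ is a $\Sigma$-formula', `$p$ is $\neg q$', `$p$ is $q\wedge r$',
`$p$ is $\exists v_i\,q$', and, for each $R$ in $\Sigma\cup\{=\}$, `$p$ is $R(v_{i_1},\dots,v_{i_n})$'. This gives a sentence $W$.

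The theory $B_e$ has three disjoint non-empty sorts that exhaust the domain: numbers, objects and assignments.
The numbers satisfy $W$. The objects form the set $O$ and carry the predicates of $\Sigma$.
There is a function, given by its graph, that sends an assignment $a$ and an $i\in D$ to an object $a(i)$. There is a relation ${\sf Sat}(p,a)$ between formulas $p\in D$ and assignments.
Each predicate is false outside its intended sorts. The remaining axioms are these.
\begin{enumerate}[1.]
\item
Assignments with the same values are equal.
\item
For each assignment $a$, each $i\in D$ and each object $x$, there is an assignment $a[i{:}x]$ that has value $x$ at $i$ and agrees with $a$ elsewhere.
\item
{\sf Sat} obeys Tarski's clauses. For example, if $p$ is $\exists v_i\,q$, then ${\sf Sat}(p,a)$ iff ${\sf Sat}(q,a[i{:}x])$ for some object $x$.
\item
The greatest element $b$ of $D$ is in {\sf Off}. If $p=b$ or $p\in{\sf Com}$, then ${\sf Sat}(p,a)$, for all $a$.
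\end{enumerate}

Let $\N$ be a model of $B_e$ with kernel $\M$. The syntactic relations are correct on the standard elements of $D$. So induction on formulas shows that,
for each standard formula $\chi$ with $\#\chi\in D$, we have ${\sf Sat}(\#\chi,a)$ iff $a$ satisfies $\chi$ in $\M$.
If $D$ is infinite, Axiom~4 now tells us that $\M$ satisfies every $\psi_i$.

Suppose $D$ is finite. By Axiom~4, we have $b=\#\phi_s$, for some $s$, and $\M\models\Phi_s$. The numbers form $\mathcal W_b$.
By Axioms~1 and 2, the assignments are precisely the functions from $[0,b]$ to $O$. Finally, {\sf Sat} is true satisfaction for the formulas with number $\leq b$.
So $\N$ is determined up to isomorphism by $s$ and $\M$.

The structure just described exists for every $\M$, and it satisfies $B_e$ if $\M\models\Phi_s$. It is defined in $\M$ by a translation $\varepsilon_s$ that has a
one-point piece for each element of $\mathcal W_b$, a one-dimensional piece for the objects, and a $(b+1)$-dimensional piece for the assignments.
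The relation {\sf Sat} is definable since it concerns only finitely many formulas. Since $b\geq s$, there are more than $s$ elements.
The translation can be computed from $b$ and $\mathcal W_b$, which gives the last claim.
\end{proof}

\subsection{Two Applications}

\begin{corollary}\label{effei}
Every effectively Friedman-reflexive theory is effectively inseparable.
\end{corollary}

\begin{proof}
Given a program $c$, let $\phi_s$ be $\top$ if $c$ has output $1$ within $s$ steps, and $\bot$ otherwise. Let $\psi_s$ be $\bot$ if $c$ has output $0$ within
$s$ steps, and $\top$ otherwise. Let $B$ be the theory of this schedule. If $c$ has output $1$, then every structure interprets $B$.
If $c$ has output $0$, then $B$ has no models. So we can take $\theta_c:=\intp B$.
\end{proof}

The second application is not needed for the Main Theorem, but it explains where self-reference comes from.
It is a fixed point theorem in the style of Ershov \cite{Er}.

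\begin{corollary}[Fixed points modulo interpretability]\label{fixed}
Let $f$ be a computable map from finitely axiomatised theories to finitely axiomatised theories. Then $B\mutint f(B)$, for some $B$.
\end{corollary}

\begin{proof}
By the Recursion Theorem, there is an index $e$ of the schedule in the signature of graphs with $\phi_0:=f(B_e)^\iota$ and with all other offers and all commitments
equal to $\bot$. By Theorem~\ref{compress} and {\sf I}4, we have $B_e\mutint\phi_0\mutint f(B_e)$.
\end{proof}

\begin{remark}
Let $K:A\rhd U$ be an FM-interpretation, with $U$ effectively Friedman-reflexive. Take $B$ with $B\mutint(A+\neg\intp B^K)$ and put $\chi:=\intp B^K$.
Mutually interpretable theories have equivalent interpreters. So $A\vdash\chi\iff\neg\bbox\chi$.
Thus we obtain a G\"odel sentence for $A$ without representing any syntax in $A$ or $U$.
For non-effective bases this argument is not available.
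\end{remark}

\section{The Second Incompleteness Theorem}

\subsection{Rosser Sentences}\label{rossersec}
The next lemma is the only place in the proof where effective inseparability is used.

\begin{lemma}\label{rosser}
Let $A$ be finitely axiomatised and effectively inseparable, and let $P:A\rhd A$. From an index of an RE extension $F$ of $A$ we can compute a
sentence $\phi$ such that, if $F$ is consistent, then:
\begin{enumerate}[i.]
\item
$F$ has a model $\M$ with $P(\M)\models\phi$;
\item
$F$ has a model that does not interpret $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Recursion Theorem, we compute a program $c$ that behaves as follows, where $\phi:=A\wedge\theta_c$. It enumerates the theorems of $F$ until it meets
$\neg(\phi^P)$ or a sentence of the form $\phi^\sigma$. In the first case it outputs $1$, and otherwise it outputs $0$.

If $c$ outputs $1$, then $A\vdash\phi$, so $A\vdash\phi^P$, and $F$ is inconsistent. If $c$ outputs $0$, then $\phi$ is inconsistent and $F$ interprets it, so again
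$F$ is inconsistent. Thus, if $F$ is consistent, then $F\nvdash\neg(\phi^P)$ and $F\nrhd\phi$. The first fact gives (i). The second gives (ii), by {\sf I}3.
\end{proof}

\subsection{A Theory without an Interpreter}

\begin{theorem}\label{core}
Let $A$ be consistent, finitely axiomatised and effectively inseparable, and suppose $A\mutint U$. Then some finitely axiomatised theory has no interpreter over $U$.
\end{theorem}

\begin{proof}
Let $K:A\rhd U$ and $J:U\rhd A$. Let $P:A\rhd A$ be their composition, so that $P(\M)=J(K(\M))$. Let $\Sigma$ be the signature of $A$, and let
$\sigma_0,\sigma_1,\dots$ effectively enumerate the translations of $\Sigma^+$ into the language of $U$.

Given any index $e$, write $B:=B_e$ and define, by recursion on $n$:
\begin{itemize}
\item
$\psi_n:=A\wedge\neg\,(B^{\sigma_n})^K$;
\item
$F_n:=A+\{\psi_i\mid i<n\}+\{\neg(\phi_i^\rho)\mid i<n\text{ and $\rho$ translates $\Sigma$ into $\Sigma$}\}$;
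\item
$\phi_n$ is the sentence that Lemma~\ref{rosser} provides for $F_n$.
\end{itemize}
This defines a schedule, uniformly in $e$. By the Recursion Theorem, we may assume that $e$ is an index of it.
The models of $F_n$ are the models of $A$ that satisfy $\psi_0,\dots,\psi_{n-1}$ and interpret none of $\phi_0,\dots,\phi_{n-1}$.
We also note, using {\sf I}1:
\begin{itemize}
\item[(\dag)]
A model of $A$ that does not interpret $B$ satisfies every $\psi_i$.
\end{itemize}

\emph{We show that each $F_n$ is consistent.} We have $F_0=A$. Suppose $F_n$ is consistent. By Lemma~\ref{rosser}(ii), it has a model $\M$ that does not interpret $\phi_n$.
So $\M$ interprets none of $\phi_0,\dots,\phi_n$. If $\M$ does not interpret $B$, then $\M\models F_{n+1}$, by (\dag).

Otherwise, let $\M'$ be the kernel of a model of $B$ that is interpretable in $\M$. Then $\M'$ is interpretable in $\M$.
So $\M'$ interprets none of $\phi_0,\dots,\phi_n$, and in particular it satisfies none of $\Phi_0,\dots,\Phi_n$.
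By Theorem~\ref{compress}(b), it satisfies $\Phi_s$ for some $s>n$, or it satisfies all commitments.
In both cases it satisfies $\psi_0,\dots,\psi_n$, and hence also $A$. Thus $\M'\models F_{n+1}$.

\emph{We show that $B$ has no interpreter over $U$.} Suppose it has one. By Lemma~\ref{semantic}, we may take it to be $B^{\sigma_j}$, for some $j$.
Since $F_{j+1}$ is consistent, Lemma~\ref{rosser}(i) gives a model $\M$ of $F_{j+1}$ with $P(\M)\models\phi_{j+1}$.

Since $\M\models\psi_j$, the model $K(\M)$ of $U$ does not satisfy $B^{\sigma_j}$. This sentence is an interpreter, so $K(\M)$ does not interpret $B$ by any translation.
As $P(\M)$ is interpretable in $K(\M)$, it does not interpret $B$ either. By (\dag), it satisfies every $\psi_i$.
Therefore $P(\M)\models\Phi_{j+1}$. But then $P(\M)$ does interpret $B$, by Theorem~\ref{compress}(a). This is a contradiction.
\end{proof}

\subsection{Consequences}\label{conseq}

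\begin{proof}[Proof of the Main Theorem]
Suppose $A'$ and $U'$ are consistent finite extensions of $A$ and $U$, with $A'\mutint U'$. Then $A'$ interprets both $A$ and $U$, so it is effectively inseparable.
Also, $U'$ is Friedman-reflexive. This contradicts Theorem~\ref{core}. So $A$ and $U$ are irreconcilable.

We always have $(U+\intp A)\rhd A$. Hence, if $A\rhd(U+\intp A)$, then $A$ is inconsistent.

The step from irreconcilability to L\"ob's Logic is Visser's \cite[Section~6]{V}. We recall it. Let $K:A\rhd U$ and suppose $A\vdash\bbox\chi\to\chi$, that is,
$A+\neg\chi\vdash\bdia\neg\chi$. Then $(A+\neg\chi)\mutint(U+\intp{A\wedge\neg\chi})$, and so $A\vdash\chi$.
Thus $\Lambda_K$ is closed under L\"ob's Rule. A normal extension of {\sf K4} that is closed under this rule contains $\GL$ \cite[Chapter~3]{Bo}.
\end{proof}

\begin{corollary}\label{effective}
Let $U$ be effectively Friedman-reflexive. Then $A\nrhd(U+\intp A)$, for every consistent finitely axiomatised $A$, and every interpreter logic over $U$ extends $\GL$.
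\end{corollary}

\begin{proof}
Combine the Main Theorem with Corollary~\ref{effei}.
\end{proof}

\begin{corollary}
No consistent finitely axiomatised theory is effectively Friedman-reflexive. No consistent finitely axiomatised theory that interprets {\sf R} is Friedman-reflexive.
\end{corollary}

\begin{proof}
Such a theory would be effectively inseparable, and we could apply Theorem~\ref{core} with $U:=A$.
\end{proof}

\subsection{Essential Undecidability is not Enough}
We use two published results.
\begin{itemize}
\item
There is a consistent, essentially undecidable RE theory all of whose RE extensions are finitely axiomatisable over it (Martin and Pour-El \cite{MP}).
\item
The Lindenbaum algebra of any RE theory is recursively isomorphic to that of a finitely axiomatised theory (announced by Hanf \cite{Ha}, proved by Peretyat'kin \cite{Pe}).
\end{itemize}

\begin{theorem}\label{thin}
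There is a consistent, finitely axiomatised, essentially undecidable theory $A$ that is Friedman-reflexive. Over itself as base, $A\vdash\intp A$.
\end{theorem}

\begin{proof}
Apply the second result to the theory provided by the first. A recursive isomorphism preserves RE filters, recursive filters and principal filters.
So we obtain a consistent, finitely axiomatised, essentially undecidable $A$, all of whose RE extensions are finitely axiomatisable.

Let $B$ be finitely axiomatised. The theory $A+\{\neg(B^\sigma)\mid\sigma\text{ a translation}\}$ is RE, so it is axiomatised over $A$ by a sentence $C$.
A model of $A$ satisfies $\neg C$ iff it interprets $B$. By Lemma~\ref{semantic}, the sentence $\neg C$ is an interpreter of $B$.
Finally, every model of $A$ interprets $A$.
\end{proof}

\section{A Universal Base}
Corollary~\ref{effective} says most when $U+\intp A$ is as weak as possible. In this section we give a base for which it is locally no stronger than $A$ itself, whatever $A$ may be.

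\subsection{Reflecting Families}
The theory $\RF$ has a unary predicate $I$, binary predicates $<$ and $V$, and a ternary predicate $E$. In a structure for this signature, each $i\in I$ determines a
graph $\G_i$, with vertices $\{x\mid V(i,x)\}$ and edge relation $E(i,\cdot,\cdot)$. We call these graphs the \emph{members} of the structure.
For a sentence $H$ about graphs, let $H[i]$ say that $i\in I$ and that $\G_i$ is non-empty and satisfies $H$. The axioms are as follows.
\begin{enumerate}[${\sf RF}$1.]
\item
$<$ is a linear ordering of $I$.
\item
$\exists i\,H[i]\to\exists i\,(H[i]\wedge\forall j<i\;\neg H[j])$, for all $H$.
\item
$H^\sigma\to\exists i\,H[i]$, for all $H$ and all translations $\sigma$ of the language of graphs into the language of $\RF$.
\end{enumerate}
So a model of $\RF$ is an ordered family of graphs that has a member satisfying each sentence that the family interprets. For finitely axiomatised $B$, we put
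\[\intp B:=\exists i\;B^\iota[i].\]

\begin{lemma}\label{family}
Let $T$ be a finite set of axioms of $\RF$, and let finitely many graphs interpretable in $\M$ be given. Then $\M$ interprets a model of $T$ that has these graphs among its members.
If $\M$ is finite, so is this model.
\end{lemma}

\begin{proof}
Start with a list of the given graphs and a one-point graph. For each $H$ that occurs in an instance of {\sf RF3} in $T$ and that $\M$ interprets, append a model of $H$ that is interpretable in $\M$.
Let $\X$ be the disjoint union of the graphs on the list and of a finite ordered set $I$ that indexes them. By {\sf I}2, the structure $\X$ is interpretable in $\M$.
It satisfies {\sf RF1} and {\sf RF2} since $I$ is finite. Suppose $H$ occurs in an instance of {\sf RF3} in $T$ and $\X\models H^\sigma$.
Then $\M$ interprets $H$, by {\sf I}1. So a model of $H$ is on the list.
\end{proof}

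\subsection{Properties of the Base}

\begin{theorem}\label{universal}
Let $A$ and $B$ range over all finitely axiomatised theories.
\begin{enumerate}[a.]
\item
$\RF$ is RE and effectively Friedman-reflexive, with interpreters $\intp B$.
\item
$A\rhd_{\sf loc}(\RF+\intp A)$. If $A$ is consistent, then $A\nrhd(\RF+\intp A)$.
\item
$A\rhd B$ iff $\RF\vdash\intp A\to\intp B$.
\item
${\sf R}\rhd\RF$.
\end{enumerate}
\end{theorem}

\begin{proof}
Ad (a). Let $\X\models\RF$. If $\X$ interprets $B$, then it interprets $B^\iota$, and so $\X\models\intp B$, by {\sf RF3}.
If $\X\models\intp B$, then, by {\sf RF1} and {\sf RF2}, there is a unique least $i$ with $B^\iota[i]$. It is definable without parameters, so $\X$ interprets $\G_i$ and hence $B$.
Now apply Lemma~\ref{semantic}.

Ad (b). Let $T$ be a finite set of axioms of $\RF$ and let $\M\models A$. By Lemma~\ref{family}, applied to the graph $\gamma(\M)$, the model $\M$ interprets $T+\intp A$.
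So $A\rhd(T+\intp A)$, by {\sf I}3. The second claim follows from Corollary~\ref{effective}.

Ad (c). If $A\rhd B$, then $(\RF+\intp A)\rhd B$, and so $\RF+\intp A\vdash\intp B$. Conversely, suppose $\RF+\intp A\vdash\intp B$. Then $(\RF+\intp A)\rhd B$.
By compactness, $(T+\intp A)\rhd B$, for some finite part $T$ of $\RF$. By (b), we find $A\rhd B$.

Ad (d). Lemma~\ref{family}, with $\M$ a one-element structure, shows that each finite part of $\RF$ has a finite model.
Visser \cite{VR} proved that every RE theory with this property is interpretable in {\sf R}.
\end{proof}

Thus every finitely axiomatised theory that interprets {\sf R} has an interpreter logic over $\RF$. This includes {\sf Q} and ${\sf S}^1_2$, which interpret no
sequential Friedman-reflexive base \cite[Section~10]{V}.

\section{Interpreter Logics}
The Main Theorem gives $\GL$ as a lower bound. As a bound for all effectively inseparable theories together, it is exact: for the standard interpretation of {\sf PA} in ${\sf ACA}_0$,
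the operator $\bdia$ is ordinary consistency, and Solovay's Theorem \cite{So} applies.

Over sequential effective bases, each individual interpreter logic is $\GL$ or $\GL+\Box^k\bot$, for some $k$ \cite[Section~10]{V}.
We show that this part of the theory does need more than effectivity. Let ${\sf GL.3}$ be $\GL$ plus
\[\Box((p\wedge\Box p)\to q)\vee\Box((q\wedge\Box q)\to p).\]
This is the logic of the finite strict linear orderings \cite{CZ}. It properly extends $\GL$ and contains no $\Box^k\bot$.

\begin{theorem}\label{linear}
There are an RE, effectively Friedman-reflexive theory $U$ and an FM-interpretation $K:A\rhd U$ with $\Lambda_K={\sf GL.3}$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the signature of $\RF$. Given an index $e$, let $A:=B_e$ and let $K$ be relativisation to the kernel. We define $\bdia$ and $\bbox$ from the
sentences $\intp{A\wedge\chi}$ of the previous section. Let $U$ be $\RF$ plus the sentences
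\[\tag{L}\neg\intp{A\wedge\chi\wedge\bbox\chi\wedge\neg\chi'}\;\vee\;\neg\intp{A\wedge\chi'\wedge\bbox\chi'\wedge\neg\chi},\]
for all $A$-sentences $\chi,\chi'$. Let $u_0,u_1,\dots$ enumerate the axioms of $U$, uniformly in $e$.
We say that a $\Sigma$-structure $\X$ \emph{sees} a model $\N$ of $A$ if $\N\cong\iota(\G)$, for some member $\G$ of $\X$.
So $\X\models\intp{A\wedge\chi}$ iff $\X$ sees a model of $A\wedge\chi$. Also, $\N\models\bdia\chi$ iff the kernel of $\N$ sees such a model.

\emph{The schedule.} As long as no number $\leq s$ codes a proof from $A$ of a sentence $\bbox^k\bot$, we put $\phi_s:=\bot$ and $\psi_s:=u_s$.

Suppose such a proof first appears at stage $r$, and that it proves $\bbox^k\bot$. From stage $r$ on, all commitments are $\top$. All offers are $\bot$, except at stages
$s_0<\dots<s_k$, which we find as follows. Suppose $j\leq k$ and finite structures $\N_0,\dots,\N_{j-1}$ have been defined.
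\begin{itemize}
\item
Search for a finite $\Sigma$-structure $\X_j$ that has copies of $\gamma(\N_0),\dots,\gamma(\N_{j-1})$ among its members and that satisfies those of
$u_0,\dots,u_{r-1}$ that are axioms of $\RF$. One exists, by Lemma~\ref{family}.
\item
Let $s_j$ be the least number that exceeds $r$, the size of $\X_j$, and all earlier $s_l$.
\item
Let $\phi_{s_j}$ describe $\X_j$ up to isomorphism, and put $\N_j:=\varepsilon_{s_j}(\X_j)$.
\end{itemize}
By the Recursion Theorem, we may assume that $e$ is an index of this procedure. The term at stage $s$ uses $\N_j$ only if $s_j<s$, and $\N_j$ can be computed as soon as
$e$ converges on $0,\dots,s_j$. So, by induction on $s$, the procedure is total.

\emph{We show that no such proof appears.} Suppose one does. By Theorem~\ref{compress}(b), every finite model of $A$ is isomorphic to one of $\N_0,\dots,\N_k$.
A model seen by $\X_j$ is at most as large as $\X_j$, while $\N_l$ has more than $s_j$ elements for $l\geq j$. So $\X_j$ sees exactly those of $\N_0,\dots,\N_{j-1}$ that are models of $A$.

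We prove by induction on $j$ that $\N_j\models A$. Suppose this holds below $j$. Then, for each $l\leq j$, the structure $\X_l$ sees exactly $\N_0,\dots,\N_{l-1}$.
If an instance of (L) failed in $\X_j$, there would be $l,m<j$ with
\[\N_l\models\chi\wedge\bbox\chi\wedge\neg\chi'\quad\text{and}\quad\N_m\models\chi'\wedge\bbox\chi'\wedge\neg\chi.\]
If $m\leq l$, the first statement gives $\N_m\models\chi$, which contradicts the second. The case $l\leq m$ is symmetric.
So $\X_j$ satisfies all instances of (L), and hence all of $u_0,\dots,u_{r-1}$. Therefore $\X_j\models\Phi_{s_j}$, and $\N_j\models A$, by Theorem~\ref{compress}(a).

Since the kernel of $\N_{j+1}$ sees $\N_j$, we find $\N_j\models\neg\bbox^j\bot$, for all $j\leq k$. This contradicts $A\vdash\bbox^k\bot$.

\emph{We determine the logic.} We now know that $A$ proves no $\bbox^k\bot$, that all offers are $\bot$, and that the commitments are the axioms of $U$.
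By Theorem~\ref{compress}(b), we have $K:A\rhd U$. As an extension of $\RF$, the theory $U$ is effectively Friedman-reflexive with the same interpreters.
So $\Lambda_K$ contains $\GL$, by Corollary~\ref{effective}. By (L), it contains ${\sf GL.3}$.

Conversely, suppose $\alpha\notin{\sf GL.3}$. Then $\alpha$ is false at the point $k$ of a Kripke model on $\{0,\dots,k\}$ in which each point accesses exactly the smaller ones.
Put $d_j:=\Box^{j+1}\bot\wedge\neg\Box^j\bot$. Replace each atom of $\alpha$ by the disjunction of the $d_j$ for the points $j$ at which that atom holds.
The result $\alpha'$ has no atoms and is false at $k$. In a finite model of $\GL$, the truth of a formula without atoms depends only on the depth of the point, and $d_k$ holds exactly at depth $k$.
So $\GL\vdash\alpha'\to\neg d_k$. If $\alpha$ were in $\Lambda_K$, then $\Box^{k+1}\bot\to\Box^k\bot$ would be in $\Lambda_K$, and, by L\"ob's Rule, so would $\Box^k\bot$.
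We have seen that it is not.
\end{proof}

\section{Concluding Remarks}

\subsection{Where the Coding Went}
Neither the hypothesis nor the conclusion of the Main Theorem refers to a representation of syntax in $A$ or $U$. The axioms of $\RF$ do not refer to one either.
So Theorem~\ref{universal}(b) is a form of G2, valid for all consistent finitely axiomatised theories, in which both the base and the consistency statement are free of arithmetic.
The proof does use G\"odel numbers. They occur only in the auxiliary theories $B_e$, and these interact with $A$ and $U$ only through interpretability.

\subsection{Perspectives}
The Main Theorem and Theorem~\ref{thin} place the threshold for G2 between essential undecidability and effective inseparability. They do not give a necessary and sufficient condition.

\begin{question}
Which finitely axiomatised theories are irreconcilable with every Friedman-reflexive theory?
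\end{question}

The proof of Theorem~\ref{linear} separates models by their size, and this only yields nested sets of successors. Other frames would seem to need another method.

\begin{question}
Which normal extensions of $\GL$ are interpreter logics over effectively Friedman-reflexive bases?
\end{question}

\end{document}
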